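\documentclass[runningheads,a4paper,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Collect}{\textsc{Collect}}
\newcommand{\Down}{\textsc{Down}}
\newcommand{\Up}{\textsc{Up}}

\begin{document}

\title{Local Broadcast in Radio Networks\\ in $O(\Delta+\polylog n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Local Broadcast in $O(\Delta+\polylog n)$ Rounds}
\institute{}
\maketitle

\begin{abstract}
In the local broadcast problem, some nodes of a radio network hold messages that must reach all of their neighbors, and no node is adjacent to more than $\Delta$ of these senders. The standard solution takes $O(\Delta\log n)$ rounds. Ghaffari, Haeupler, Lynch and Newport proved a matching lower bound for schedules in which every message is heard directly from its sender, and concluded that $O(\Delta+\polylog n)$ rounds are out of reach. We show that this bound is achievable once nodes relay for one another. Our algorithm is randomized and distributed, and it needs neither collision detection nor knowledge of the topology. In every graph it delivers all messages in $e\Delta+\Delta^{2/3}\polylog n$ rounds, while $\Delta$ rounds are necessary. The algorithm uses large packets, and nodes may receive messages from non-neighbors. We prove that $\Omega(\Delta\log n)$ rounds are needed if packets are limited to $n^{1/25}$ linear combinations of messages, or if nodes must find out which messages came from their neighbors.
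\end{abstract}

\section{Introduction}

A node of a radio network hears a packet only when exactly one of its neighbors transmits. Even the simplest step of a distributed algorithm, sending a message to all of one's neighbors, therefore requires a protocol. This step is the \emph{local broadcast problem}. Its cost is measured in terms of the network size $n$ and the \emph{contention} $\Delta$, the largest number of senders adjacent to one node.

Random transmissions in the style of the \emph{Decay} procedure~\cite{BGI92} solve the problem in $O(\Delta\log n)$ rounds. On a single shared channel, $O(\Delta+\polylog n)$ rounds are enough, and it is natural to ask whether the same holds in every network. Ghaffari, Haeupler, Lynch and Newport~\cite{GHLN12} studied this question and answered it negatively. They constructed networks in which any transmission schedule needs $\Omega(\Delta\log n)$ rounds before every receiver has heard every adjacent sender.

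To learn a message, however, a receiver does not have to hear its sender. The radio model, including the version in~\cite{GHLN12}, lets any node transmit anything it knows. In this paper we show that relaying reverses the answer. In every network, all messages can be delivered in $(e+\varepsilon)\Delta+\polylog n$ rounds, for any constant $\varepsilon>0$. The leading term is the time that slotted ALOHA with optimally tuned probabilities takes on a single channel. The lower bound of~\cite{GHLN12} remains valid for the direct schedules treated in its proof, but it does not extend to all algorithms.

We then identify the settings in which the logarithmic factor survives relaying. It survives if packets are small, even with linear network coding. It survives if nodes have to discover who their neighbors are. It also survives in the \emph{dual graph} model~\cite{KLNOR10}, where some links are unreliable.

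\medskip\noindent\underline{To summarize:} we (1) give a local broadcast algorithm that is optimal up to a constant factor whenever $\Delta$ exceeds a fixed power of $\log n$; (2) prove two $\Omega(\Delta\log n)$ lower bounds that hold against relaying; and (3) separate the classical and dual graph models with respect to acknowledgment time, for which the bounds of~\cite{GHLN12} coincide.

\begin{figure}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
\bf Setting & \bf Lower & \bf Upper\\ \hline\hline
Unrestricted packets & $\Delta$ & $e\Delta+\Ot(\Delta^{2/3})$*\\ \hline
Direct transmissions only & $\Omega(\Delta\log n)$ & $O(\Delta\log n)$\\ \hline
Linear packets of size at most $n^{1/25}$ & $\Omega(\Delta\log n)$* & $O(\Delta\log n)$\\ \hline
Exact output, neighbors unknown & $\Omega(\Delta\log n)$* & $O(\Delta\log n)$\\ \hline
Dual graph model & $\Omega(\Delta'\log n)$ & $O(\Delta'\log n)$\\ \hline
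\end{tabular}
\caption{Round complexity of local broadcast. New bounds are starred. The unstarred bounds with a logarithmic factor are from~\cite{GHLN12}. The logarithmic lower bounds hold for contention between $20\ln n$ and a small power of $n$.}
\label{fig:results}
\end{figure}

\paragraph{Result Details:}
Figure~\ref{fig:results} lists the bounds. Direct delivery is slow because a sender may have polynomially many receivers and must wait for the unluckiest one. A sender with only one intended receiver can be acknowledged and fall silent, so contention decreases steadily and $O(\Delta)$ rounds suffice. Our algorithm reduces the general problem to a single instance of this special case. The reduction costs $\sqrt\Delta\polylog n$ rounds.

The main tool is a random sample containing a $1/\sqrt\Delta$ fraction of the senders. The sample has low contention, so we can afford to flood through it for polylogarithmically many steps. A girth argument shows that, on average, few senders have receivers that are far apart in the sampled network. We use this fact twice: first to leave each sender with polylogarithmically many intended receivers, and then to leave it with one.

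If nodes know their neighbors' identifiers, the algorithm meets the full specification of~\cite{GHLN12} with acknowledgment time $O(\Delta+\polylog n)$. In particular, it simulates one round of synchronous message passing in $O(\Delta+\polylog n)$ radio rounds on graphs of maximum degree $\Delta$. We do not determine the best leading constant, and we make no attempt to optimize the polylogarithmic term. Our lower bound for small packets does not cover nonlinear coding.

\section{Model}

The network is an undirected graph $G=(V,E)$ on $n$ nodes, and $N(v)$ is the set of neighbors of $v$. Nodes have distinct identifiers and private random bits. They start together and run in synchronous rounds. In each round a node either listens or transmits a \emph{packet}. A listener receives a packet if exactly one of its neighbors transmits, and otherwise receives nothing. This is the \emph{classical model}~\cite{CK85}. As in~\cite{GHLN12}, every node may transmit, and the contents of a packet are unrestricted unless we say otherwise.

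With \emph{collision detection}, a listener can also distinguish zero transmitting neighbors from two or more. Our algorithm does not use it, while the lower bounds of Section~\ref{sec:lower} allow it.

\paragraph{Notation \& Assumptions:}
Nodes know $n$ and $\Delta\le n$, and $n$ is sufficiently large. We put $\ell=\lceil\log_2 n\rceil$ and write $\Ot(x)$ for $x\cdot\ell^{O(1)}$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$, for a constant $c$ that can be chosen as large as we like. Integer parameters are rounded up where necessary.

\section{Problem}

A set $S\subseteq V$ of \emph{senders} is given, with $|N(v)\cap S|\le\Delta$ for every $v$. Each sender $u$ holds a message $m_u$, labeled with its identifier. Degrees in $G$ may be much larger than $\Delta$. An algorithm achieves \emph{delivery} when every node $v$ knows $m_u$ for all $u\in N(v)\cap S$. Delivery takes at least $\Delta$ rounds on a star whose $\Delta$ leaves hold long random messages.

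An algorithm has \emph{exact output} if every node outputs the messages of its adjacent senders and no others. A node that knows its neighbors' identifiers turns delivery into exact output by discarding the other messages. The lower bound of~\cite{GHLN12} grants this knowledge, and indeed knowledge of the whole graph.

\paragraph{The Ongoing Setting:}
In the specification of~\cite{GHLN12}, based on~\cite{KLN11}, messages arrive at arbitrary times. A node is active from the arrival of a message until it acknowledges that message, and only then can it be given another. No node ever has more than $\Delta$ active neighbors. Each neighbor must output the message before the acknowledgment, w.h.p., and a node may output only messages of active neighbors, each at most once. The \emph{acknowledgment bound} limits the time from arrival to acknowledgment.

\section{Related Work}

\textbf{Local Broadcast.} Alon, Bar-Noy, Linial and Peleg~\cite{ABLP92} studied direct schedules for simulating one round of message passing. The closest work to ours is~\cite{GHLN12}, which gives the $\Theta(\Delta\log n)$ bound for direct schedules. Bounds of the form $O(\Delta+\polylog n)$ are known in the geometric SINR model when senders get feedback~\cite{HM12,BP15}. We know of no earlier bound of this form for general graphs, even for centralized algorithms.

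\medskip\noindent\textbf{Relaying.} Unrestricted packets are standard in radio gossiping, where every node must learn every message. If the topology is known, the diameter is $D$ and $\Delta$ bounds all degrees, gossiping takes $O(D+\Delta\log n)$ rounds~\cite{GPX07}. For $\Delta$ above a power of $\log n$ this improves to $O(D+\Delta\log n/\log\Delta)$~\cite{CMX09}. That already beats direct local broadcast on some networks. It cannot give our bound, since gossiping on a complete $\Delta$-ary tree needs $\Omega(\Delta\log n/\log\Delta)$ rounds. In the collision-free gossip model, Censor-Hillel, Haeupler, Kelner and Maymounkov~\cite{CHKM12} and Haeupler~\cite{H15} showed that indirect delivery speeds up local broadcast. Their algorithms let a node exchange packets with a neighbor of its choice in one step, which is the expensive operation in a radio network. Network coding for global radio broadcast is studied in~\cite{AGHK14}.

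\medskip\noindent\textbf{Techniques.} Lemma~\ref{lem:detour} combines the idea of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT95} with the girth argument for spanners~\cite{ADDJS93}. Vertex sampling is used in a related way for fault-tolerant spanners in~\cite{DK11}. Our peeling steps resemble the decomposition of Barenboim and Elkin~\cite{BE10}. We use the exponential shift clustering of~\cite{MPX13,MPVX15}. Haeupler and Wajc~\cite{HW16} and Czumaj and Davies~\cite{CD17} applied it to radio networks, with random choices shared inside each cluster. Our lower bounds build on the network and potential function of~\cite{GHLN12}, and the treatment of coding adapts an argument of Katz and Trevisan~\cite{KT00}.

\section{Upper Bound in the Classical Model}

This section proves our main result.

\begin{theorem}\label{thm:main}
There is a randomized distributed algorithm that, for every graph and every sender set with contention at most $\Delta$, achieves delivery w.h.p.\ in $e\Delta+\Ot(\Delta^{2/3})$ rounds. Initially a node knows only $n$, $\Delta$, its identifier and its own message, if it has one.
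\end{theorem}

For every constant $\varepsilon>0$, this running time is at most $(e+\varepsilon)\Delta+\polylog n$.

We fix some conventions. Let $\kappa=C\ell$ for a sufficiently large constant $C\ge18$, and let $L=4\ell$. Every packet carries all that its transmitter has learned so far. Every procedure runs for a number of rounds determined by $n$ and $\Delta$, so the nodes stay synchronized.

The analysis names polynomially many events, each of which holds w.h.p.\ given the earlier ones. We stop the execution at the first event that fails, and regard the shrinking sets $T_i$ and $R_j$ defined below as empty from then on. This can only lower their expected sizes, and a union bound covers the failures.

\subsection{Hearing from a Bounded Number of Groups}

We use the following property of Decay~\cite{BGI92}. Suppose a set of nodes transmits with probabilities $2^{-1},\dots,2^{-(\ell+1)}$ in successive rounds, and repeats this $O(\ell)$ times. Then w.h.p.\ every node with a neighbor in the set receives a packet.

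Let some nodes, the \emph{speakers}, be partitioned into \emph{groups}. Each speaker knows the name of its group and a random string shared by the group. The strings are independent of one another and of the partition, and have not been used before. When no groups are specified, each speaker forms its own group.

\begin{lemma}\label{lem:collect}
For $1\le K\le n^{O(1)}$ there is a procedure $\Collect(K)$, taking $\Ot(K)$ rounds, in which w.h.p.\ every node adjacent to $g$ groups hears from at least $\min\{g,K+1\}$ of them. In particular, the node learns whether $g\le K$, and in that case it hears from all $g$ groups.
\end{lemma}

\begin{proof}
Run $e(K+1)\kappa$ trials. In each trial, every group uses its string to switch on with probability $q=1/(K+1)$, and the members of the groups that are on run Decay. Packets carry the name of the group.

Fix a node, put $g'=\min\{g,K+1\}$, and suppose it has heard from $h<g'$ groups. Choose $g'-h$ adjacent groups that it has not heard from. With probability
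\[
(g'-h)\,q\,(1-q)^{g'-1}\ \ge\ (g'-h)\,q/e ,
\]
exactly one of these is on and none of the $h$ known groups is. The node then hears from a new group. So each trial multiplies the expectation of $\max\{g'-h,0\}$ by at most $1-q/e$. At the end this expectation is at most $(K+1)e^{-\kappa}$. \qed
\end{proof}

\subsection{Layers and Backbones}

A \emph{layer} is a pair $(S_a,Y_a)$ with $S_a\subseteq S$ and $Y_a\subseteq V$, such that every $u\in S_a$ has at most $4\kappa$ neighbors in $Y_a$. Each node knows whether it belongs to $S_a$ and to $Y_a$.

Fix a list of $A=\Ot(1)$ layers. A \emph{terminal} is a pair $(a,y)$ with $y\in Y_a$, and it is simulated by the node $y$. The terminals of a sender $u$ are
\[
T(u)=\{(a,y): u\in S_a,\ y\in N(u)\cap Y_a\}.
\]
Thus $|T(u)|\le k:=4\kappa A$. We call $u$ a sender of each terminal in $T(u)$. Lemma~\ref{lem:collect} provides two operations.
\begin{itemize}
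\item $\Down$: for each $a$, run $\Collect(4\kappa)$ with speakers $Y_a$. In $\Ot(1)$ rounds, every sender hears from all of its terminals.
\item $\Up(W,K)$, for $W\subseteq S$: for each $a$, run $\Collect(K)$ with speakers $W\cap S_a$. In $\Ot(K)$ rounds, every terminal learns whether it has at most $K$ senders in $W$, and if so hears from all of them.
\end{itemize}

A \emph{sample} is a set $U$ that contains each sender independently with probability $1/\sqrt\Delta$. By a Chernoff bound, w.h.p.\ every node has at most $\kappa\sqrt\Delta$ neighbors in $U$. The \emph{backbone} $B(U)$ is the graph on the terminals in which two terminals are adjacent if they have a common sender in $U$.

Running $\Down$ and then $\Up(U,\kappa\sqrt\Delta)$ tells each terminal who its backbone neighbors are and what they know. We call $d$ repetitions of this \emph{flooding to depth $d$}. It takes $\Ot(d\sqrt\Delta)$ rounds. Afterwards each terminal knows the terminals within distance $d$, their distances, and all that they knew beforehand.

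The next lemma explains why such a thin backbone is useful.

\begin{lemma}\label{lem:detour}
Let $T$ be a set of at most $n^2$ elements, and fix a subset $e_u\subseteq T$ for each sender $u$. Draw a sample $U$, and join two elements whenever both lie in $e_u$ for some $u\in U$. Call a sender $u$ \emph{loose} if two elements of $e_u$ are at distance more than $L$ in this graph. The expected number of loose senders is at most $2|T|\sqrt\Delta$.
\end{lemma}

\begin{proof}
Call $u$ \emph{needed} if two elements of $e_u$ are at distance more than $L$ in the graph defined by $U\setminus\{u\}$. Every loose sender is needed. Whether $u$ is needed is independent of whether $u\in U$. Hence the expected number of needed senders is $\sqrt\Delta$ times the expected number of needed senders in $U$. It suffices to show that $U$ never contains more than $2|T|$ needed senders.

For each needed $u\in U$, choose one such distant pair as an edge of a multigraph $M$ on $T$. There is no cycle of length at most $L$ in $M$. Otherwise the endpoints of an edge of that cycle would be joined by a short path coming from other senders of $U$.

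If $M$ had more than $2|T|$ edges, repeatedly deleting vertices of degree at most two would leave a nonempty subgraph of minimum degree at least three. With no cycle of length at most $4\ell$, a ball of radius $2\ell$ in this subgraph would have more than $2^{2\ell}\ge n^2$ vertices. This is impossible. \qed
\end{proof}

\subsection{Delivery to One Terminal}

The following procedure is run only once. It is the only part of the algorithm that takes time linear in $\Delta$.

\begin{lemma}\label{lem:anchor}
Fix a list of $\Ot(1)$ layers, and suppose that some senders have each chosen one of their terminals as an \emph{anchor}. In $e\Delta+\Ot(\Delta^{2/3})$ rounds, w.h.p., the message of every such sender reaches its anchor.
\end{lemma}

\begin{proof}
Initially all senders with an anchor are \emph{pending}. We maintain a bound $D$ on the number of pending neighbors of every node, starting with $D=\Delta$. Let $\delta=\lceil\Delta^{2/3}\rceil$. While $D\ge2\delta$, run the following phase, with
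\[
\mu=\frac{D-\delta}{e(D+1)}\ge\frac19,\qquad
\tau=\left\lceil\frac{\delta+\kappa\sqrt\delta}{\mu}\right\rceil\le19\kappa\delta .
\]
For $\tau$ rounds, each pending sender transmits independently with probability $1/(D+1)$. Then run $\Down$. Senders that learn that their anchor has their message stop being pending, and $D$ decreases by $\delta$. Once $D<2\delta$, finish by running $\Collect(2\delta)$ with the pending senders as speakers.

We show that a phase preserves the bound. A pending sender \emph{succeeds} in a round if its anchor receives its packet. This requires silence from at most $D$ other pending senders, counting the node that simulates the anchor. So it has probability at least $1/(e(D+1))$.

Fix a node $v$. Suppose that before round $t$ of the phase, more than $D-\delta$ pending neighbors of $v$ have not yet succeeded. Then let $X_t$ be the number of them that succeed in round $t$. Otherwise let $X_t=1$. Conditioned on the earlier rounds, $\E X_t\ge\mu$. Also $\E X_t^2\le2$, because in the first case $X_t$ is at most the number of transmitting neighbors of $v$, a binomial variable of mean at most one.

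Since $e^{-z}\le1-z+z^2/2$ for $z\ge0$, the conditional expectation of $e^{-\theta X_t}$ is at most $e^{-\theta\mu+\theta^2}$ for every $\theta\ge0$. Markov's inequality with $\theta=(\mu\tau-\delta)/(2\tau)$ gives
\[
\Pr\Big[\sum_{t\le\tau}X_t<\delta\Big]\le\exp\Big(-\frac{(\mu\tau-\delta)^2}{4\tau}\Big)\le e^{-\kappa/76}.
\]
If more than $D-\delta$ neighbors of $v$ are still pending after the phase, then $\sum_tX_t<\delta$. So the bound is preserved w.h.p.

There are at most $\Delta/\delta$ phases, and
\[
\tau=e\delta+\frac{e\delta(\delta+1)}{D-\delta}+\Ot(\sqrt\delta).
\]
Listed in increasing order, the values of $D-\delta$ are at least $\delta,2\delta,3\delta,\dots$. The total time, including the calls to $\Down$ and $\Collect$, is therefore
\[
e\Delta+O(\delta\ell)+\Ot(\Delta/\sqrt\delta)+\Ot(\delta)=e\Delta+\Ot(\Delta^{2/3}).\tag*{\qed}
\]
\end{proof}

\subsection{Delivery to All Terminals}

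We now serve all the terminals of a sender at the price of serving one. If its terminals are close together in a backbone, the sender needs to reach only one of them. The other senders are few, so they can serve many terminals directly. We remove those terminals and repeat.

\begin{lemma}\label{lem:terminals}
For every list of $\Ot(1)$ layers, in $e\Delta+\Ot(\Delta^{2/3})$ rounds, w.h.p., every terminal learns the messages of all of its senders.
\end{lemma}

\begin{proof}
Let $T_1$ be the set of all terminals, so $|T_1|\le An\le n^2$, and let $W_1=S$. For $i=1,\dots,\kappa$, do the following.
\begin{enumerate}
\item Draw a fresh sample $U_i$, flood $B(U_i)$ to depth $L$, and run $\Down$.
\item A sender $u\in W_i$ \emph{settles} if the terminals in $T(u)\cap T_i$ are pairwise within distance $L$ in $B(U_i)$. If this set is nonempty, $u$ chooses one of its members as its anchor. Let $W_{i+1}$ consist of the senders of $W_i$ that do not settle.
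\item Run $\Up(W_{i+1},4k\sqrt\Delta)$. Let $T_{i+1}$ consist of the terminals of $T_i$ that have more than $4k\sqrt\Delta$ senders in $W_{i+1}$.
\end{enumerate}
Then apply Lemma~\ref{lem:anchor} once, to all the anchors together. Finally, flood each of the backbones $B(U_i)$ to depth $L$. Apart from Lemma~\ref{lem:anchor}, this takes $\Ot(\sqrt\Delta)$ rounds.

Condition on the execution before iteration $i$, and apply Lemma~\ref{lem:detour} with $T=T_i$ and $e_u=T(u)\cap T_i$. The graph in that lemma is a subgraph of $B(U_i)$, so every sender in $W_{i+1}$ is loose. Thus $\E|W_{i+1}|\le2|T_i|\sqrt\Delta$. Each sender has at most $k$ terminals, which gives
\[
\E|T_{i+1}|\le\frac{k\,\E|W_{i+1}|}{4k\sqrt\Delta}\le\frac{|T_i|}{2}.
\]
Hence $T_{\kappa+1}$ is empty w.h.p.

Consider a sender $u$ and a terminal $t\in T(u)$, and let $i$ be the iteration with $t\in T_i\setminus T_{i+1}$. If $u\in W_{i+1}$, then $t$ heard from $u$ in Step~3 of that iteration. Otherwise $u$ settled in some iteration $i'\le i$. Since $t\in T_{i'}$, the sender $u$ has an anchor within distance $L$ of $t$ in $B(U_{i'})$. The anchor receives $m_u$, and the final flooding carries it to $t$. \qed
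\end{proof}

\subsection{Delivery to All Nodes}

It remains to handle senders with many neighbors. We choose a few random neighbors of each sender as its terminals, and use a backbone on these terminals to merge senders into groups. Most nodes turn out to be adjacent to few groups, and $\Collect$ can serve them. We remove those nodes and repeat.

The groups come from the following clustering, analyzed by Miller, Peng, Vladu and Xu~\cite{MPVX15}.

\begin{lemma}[\cite{MPVX15}]\label{lem:mpx}
Let every vertex $y$ of a finite graph draw an independent exponential \emph{shift} $\xi_y$ of mean $L$. Assign each vertex $x$ to the cluster of the \emph{center} $y$ that maximizes $\xi_y-\dist(x,y)$. Then a fixed ball of radius $L$ meets more than $t$ clusters with probability at most $(1-e^{-2})^t$.
\end{lemma}

In a graph with at most $n$ vertices, w.h.p.\ every ball of radius $L$ therefore meets at most $\kappa$ clusters. Also, w.h.p.\ all shifts are at most $\kappa L$, in which case every vertex is within distance $\kappa L$ of its center.

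\begin{lemma}\label{lem:reduction}
In $\Ot(\sqrt\Delta)$ rounds, the nodes can construct a list of $O(\ell^2)$ layers for which the following holds w.h.p. Once every terminal knows the messages of all of its senders, $\Ot(\sqrt\Delta)$ further rounds achieve delivery.
\end{lemma}

\begin{proof}
Let $K=4\kappa^2\sqrt\Delta$ and $R_1=V$. For $j=1,\dots,\kappa$, do the following.
\begin{enumerate}
\item For each $i=0,\dots,\ell$, let every node of $R_j$ be a speaker independently with probability $2^{-i}$, and run $\Collect(\kappa)$. A sender with no neighbor in $R_j$ sits out this iteration. Every other sender takes as its \emph{class} the least $i$ for which it had at most $\kappa$ speaking neighbors. Let $S_{j,i}$ be the set of senders of class $i$.
\item For each $i$, form $Y_{j,i}$ by including every node of $R_j$ afresh with probability $2^{-i}$. Add the layer $(S_{j,i},Y_{j,i})$ to the list. Using $\Down$, each $u\in S_{j,i}$ picks its neighbor in $Y_{j,i}$ of least identifier as its \emph{hub} $x(u)$.
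\item For each $i$, draw a fresh sample and let $B_{j,i}$ be the resulting backbone for this single layer. Its vertex set is $Y_{j,i}$. Each vertex draws a shift and two random strings. Flood $B_{j,i}$ to depth $\kappa L$ and run $\Down$, so that each sender learns the center of its hub and that center's strings. Senders of $S_{j,i}$ whose hubs have the same center form a group.
\item For each $i$, run $\Collect(K)$ with the groups of $S_{j,i}$, using the first strings. Let $R_{j+1}$ consist of the nodes of $R_j$ that, for some $i$, are adjacent to more than $K$ of these groups.
\end{enumerate}
This takes $\Ot(\sqrt\Delta)$ rounds in total.

\smallskip\noindent\emph{The layers are valid.}
Let $u$ be a sender with $d\ge1$ neighbors in $R_j$. By Chernoff bounds, w.h.p.\ its class $i$ exists and satisfies $d2^{-i}\le2\kappa$, and either $i=0$ or $d2^{-i}\ge\kappa/4$. Consequently, w.h.p.\ $u$ has between $1$ and $4\kappa$ neighbors in $Y_{j,i}$.

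\smallskip\noindent\emph{The sets $R_j$ shrink.}
Condition on the execution through Step~1 of iteration $j$, and assume $R=R_j$ is nonempty. Fix a class $i$. Write $q=2^{-i}$, $S'=S_{j,i}$, $Y=Y_{j,i}$ and $B=B_{j,i}$, and let $U$ be the sample that defines $B$. A sender $u\in S'$ is loose if two nodes of $N(u)\cap Y$ are at distance more than $L$ in $B$. Applying Lemma~\ref{lem:detour} conditionally on $Y$, we see that the expected number of loose senders is at most $2q|R|\sqrt\Delta$.

For $r\in R$, let $B_r$ be the backbone that $U$ would define if $Y$ were replaced by $Y\cup\{r\}$. Call an edge $ur$ of $G$, with $u\in S'$ and $r\in R$, \emph{stray} if two nodes of $N(u)\cap(Y\cup\{r\})$ are at distance more than $L$ in $B_r$. This event is independent of whether $r\in Y$. When $r\in Y$, it says exactly that $u$ is loose. Therefore
\[
q\cdot\Pr[ur\text{ is stray}]=\Pr[r\in Y\text{ and }u\text{ is loose}].
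\]
We sum over all these edges. With probability at least $1-n^{-4}$, every $u\in S'$ has $|N(u)\cap Y|\le4\kappa$. Since $q\ge1/(2n)$, the expected number of stray edges is
\begin{equation}\label{eq:stray}
\frac1q\,\E\sum_{u\text{ loose}}|N(u)\cap Y|
\ \le\ \frac{4\kappa\cdot2q|R|\sqrt\Delta+n^{-2}}{q}
\ \le\ 9\kappa|R|\sqrt\Delta .
\end{equation}

Next fix $r\in R$, and consider an edge $ur$ that is not stray and has $x(u)\ne r$. A shortest path from $x(u)$ to $r$ in $B_r$ has length at most $L$. All of its edges except the last lie in $B$. The last edge joins some $y\in Y$ to $r$, so $y$ and $r$ have a common neighbor $u'\in U\cap S'$. The vertices $y$ and $x(u')$ are equal or adjacent in $B$. It follows that
\[
\dist_B\big(x(u),x(u')\big)\le L\qquad\text{for some }u'\in N(r)\cap U\cap S'.
\]
There are at most $\kappa\sqrt\Delta$ choices of $u'$, and each ball of radius $L$ meets at most $\kappa$ clusters. The senders with $x(u)=r$ account for at most one more group. So the edges at $r$ that are not stray lead to at most $\kappa^2\sqrt\Delta+1\le K/2$ groups.

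A node adjacent to more than $K$ groups of class $i$ thus has more than $K/2$ stray edges. By~\eqref{eq:stray}, the expected number of such nodes in $R$ is at most
\[
\frac{18\kappa|R|\sqrt\Delta}{K}=\frac{9|R|}{2\kappa}\le\frac{|R|}{2(\ell+1)} .
\]
Summing over the $\ell+1$ classes gives $\E|R_{j+1}|\le|R_j|/2$. Hence $R_{\kappa+1}$ is empty w.h.p.

\smallskip\noindent\emph{Completing the delivery.}
Suppose that every terminal knows the messages of its senders. In particular, in every layer, the hub $x(u)$ knows $m_u$. For each pair $(j,i)$, flood $B_{j,i}$ to depth $2\kappa L$ and run $\Down$. Hubs with the same center are within distance $2\kappa L$, so every member of a group now knows all the messages of that group. Then run $\Collect(K)$ with these groups, using the second strings. All this takes $\Ot(\sqrt\Delta)$ rounds.

Let $r$ be any node, with $r\in R_j\setminus R_{j+1}$. Every sender adjacent to $r$ has a neighbor in $R_j$, so it lies in $S_{j,i}$ for some $i$. For each $i$, the node $r$ is adjacent to at most $K$ groups of $S_{j,i}$ and hears from all of them. So it learns the message of every adjacent sender. \qed
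\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Construct the layers of Lemma~\ref{lem:reduction}, serve their terminals by Lemma~\ref{lem:terminals}, and complete the delivery by Lemma~\ref{lem:reduction}. \qed
\end{proof}

\begin{corollary}\label{cor:ongoing}
If nodes know their neighbors' identifiers, the ongoing local broadcast problem has a distributed solution with acknowledgment bound $O(\Delta+\polylog n)$.
\end{corollary}

\begin{proof}
Divide time into epochs, each holding one run of Theorem~\ref{thm:main}. The senders of an epoch are the nodes active at its start, so their contention is at most $\Delta$. At the end of the epoch, every node outputs those messages of the epoch that it has learned and that are labeled by its neighbors. Then the senders acknowledge. Every message is acknowledged within two epochs. \qed
\end{proof}

\section{Lower Bounds in the Classical Model}\label{sec:lower}

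Our algorithm uses large packets, and it needs neighbor identifiers to produce exact output. We show that each of these has a matching obstruction. Throughout this section,
\[
20\ln n\le\Delta\le n^{1/25}\qquad\text{and}\qquad T=\lfloor\Delta\ln n/4800\rfloor .
\]

Both proofs use a random bipartite network $H$ of the kind used in~\cite{GHLN12}. It has a set $S$ of $\eta=\lceil n^{1/4}\rceil$ senders, and $m=n-\eta$ receivers. The neighborhoods of the receivers are independent copies of a random set $N\subseteq S$, which contains each sender independently with probability $\rho=\Delta/(2\eta)$. By a Chernoff bound, $\Pr[|N|\ge\Delta]\le e^{-\Delta/6}$. So with probability at least $1-n^{-2}$, all receivers have degree less than $\Delta$.

Given sets $X_1,\dots,X_{2T}\subseteq S$, say that $N$ \emph{shadows} a sender $u$ if $N$ contains at least two elements of $X_t\setminus\{u\}$ for every $t$ with $u\in X_t$. The next lemma is a variant of the potential argument in~\cite{GHLN12}.

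\begin{lemma}\label{lem:shadow}
For any $X_1,\dots,X_{2T}\subseteq S$, there are at least $\eta/2$ senders $u$ such that $\Pr[N\text{ shadows }u]\ge n^{-1/50}$.
\end{lemma}

\begin{proof}
Let $\Phi(u)=\sum_{t:u\in X_t}1/|X_t|$. These values sum to at most $2T$, so at most $\eta/4$ senders have $\Phi(u)>8T/\eta$. At most $8T\le\eta/4$ senders lie in a set $X_t$ of size four or less. Let $u$ be any other sender.

If $u\in X_t$, split $X_t\setminus\{u\}$ into two parts, each of size at least $|X_t|/3$. Since $1-e^{-z}\ge z/(1+z)\ge e^{-1/z}$ for $z>0$, the set $N$ meets a given part with probability at least $\exp(-3/(\rho|X_t|))$. These events are increasing in $N$, so they are positively correlated by Harris's inequality~\cite[Chapter~6]{AS}. They all occur with probability at least
\[
\exp(-6\Phi(u)/\rho)\ge\exp(-96T/\Delta)\ge n^{-1/50}.\tag*{\qed}
\]
\end{proof}

\subsection{Small Packets}

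Let the messages be elements of a finite field $\mathbb F$. An algorithm is \emph{linear with packet size $b$} if every packet consists of at most $b$ linear combinations of messages. Who transmits when, and with which coefficients, may depend on the graph, the sender set and random bits, but not on the values of the messages. Labels and coefficients are free. This class includes algorithms that forward bundles of up to $b$ messages.

\begin{theorem}\label{thm:linear}
Let $b\le n^{1/25}$ and $\log_2|\mathbb F|\le n^{1/25}$. There is an $n$-node network with contention at most $\Delta$ on which no linear algorithm with packet size $b$ achieves delivery in $T=\Omega(\Delta\log n)$ rounds. This holds even for centralized algorithms with collision detection.
\end{theorem}

\begin{proof}
We allow the senders to know all messages from the start. Receivers are adjacent only to senders, so their own transmissions are then useless. After the random bits are fixed, the algorithm is a \emph{scheme}: for each of the $T$ rounds and each sender, it specifies either silence or $b$ vectors of $\mathbb F^S$. Collisions reveal nothing about the messages. A receiver can determine $m_u$ only if the unit vector $\mathbf e_u$ lies in the span of the vectors it receives.

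Fix a scheme. Let $V_s$ be the span of all the vectors that sender $s$ transmits, so $\dim V_s\le Tb$. Put
\[
q_u=\Pr\Big[\mathbf e_u\in\sum_{s\in N\setminus\{u\}}V_s\Big],\qquad h=\lceil n^{1/25}\rceil .
\]
Let $Z$ be the union of $h$ independent copies of $N$. The space $\sum_{s\in Z}V_s$ has expected dimension at most $hTb\Delta/2$. If $q_u\ge1/h$, this space contains $\mathbf e_u$ with probability at least $1/2$. Unit vectors are linearly independent, so the number of senders with $q_u\ge1/h$ is at most
\[
hTb\Delta=O(n^{4/25}\ln n)<\eta/2 .
\]

Apply Lemma~\ref{lem:shadow}, with $X_t$ the set of senders transmitting in round $t$ for $t\le T$, and with the other sets empty. We obtain a sender $u$ that is shadowed with probability at least $n^{-1/50}\ge2/h$ and has $q_u<1/h$. Both events depend only on $N\setminus\{u\}$. So with probability at least $\rho/h\ge n^{-0.3}$, a given receiver is adjacent to $u$, never hears $u$, and cannot determine $m_u$ from its other neighbors.

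The receivers are independent, so the scheme achieves delivery with probability at most $\exp(-n^{0.7}/2)$ over the choice of $H$. The number of schemes is at most
\[
(1+|\mathbb F|^{\eta b})^{\eta T}=\exp\big(O(n^{0.62}\ln n)\big).
\]
By a union bound, some network $H$ with receiver degrees below $\Delta$ defeats all of them. \qed
\end{proof}

\subsection{Unknown Neighbors}

Together with Theorem~\ref{thm:main}, the next result shows that learning the messages of one's neighbors can be asymptotically faster than learning who those neighbors are.

\begin{theorem}\label{thm:exact}
Consider any distributed algorithm that runs for $T=\Omega(\Delta\log n)$ rounds and is not given the topology. It may use unrestricted packets and collision detection. On some $n$-node network with contention at most $\Delta$, it fails to produce exact output with probability at least $n^{-1/50}/32$.
\end{theorem}

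\begin{proof}
Given sets $X_1,\dots,X_{2T}$, call a receiver $r$ \emph{safe} for a sender $u$ if $N(r)$ shadows $u$ and $u\notin N(r)$. For each sender $u$ supplied by Lemma~\ref{lem:shadow}, the receivers are safe independently, each with probability at least $n^{-1/50}/2$. By a Chernoff bound, fewer than $mn^{-1/50}/4$ of them are safe with probability $\exp(-\Omega(n^{0.98}))$. There are only $2^{2\eta T}=\exp(O(n^{0.3}))$ sequences of sets. We can therefore fix a network $H$, with receiver degrees below $\Delta$, in which every sequence has at least $\eta/2$ senders with at least $mn^{-1/50}/4$ safe receivers each.

Fix distinct messages and the random bits, and run the algorithm on $H$. For $t\le T$, let $X_t$ be the set of senders that transmit in round $t$. Let $X_{T+t}$ be the set of senders that have at most one transmitting neighbor in round $t$. Call a receiver \emph{exposed} if in some round it is the only transmitting neighbor of some sender. At most $\eta T$ receivers are exposed.

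Suppose $r$ is safe for $u$ and is not exposed. We claim that adding the edge $ur$ leaves the execution unchanged, and argue by induction on the round $t$. If $u$ transmits, then $r$ already has two transmitting neighbors, so its observation does not change.

If $r$ transmits, we show that $u\notin X_{T+t}$. Otherwise, since $N(r)$ shadows $u$, the receiver $r$ would have a neighbor $u'\in X_{T+t}$. It would be the only transmitting neighbor of $u'$, and hence exposed. So $u$ already has two transmitting neighbors, and its observation does not change either. This proves the claim.

For every choice of the random bits, the claim applies to at least
\[
\frac{\eta}{2}\Big(\frac{mn^{-1/50}}{4}-\eta T\Big)\ge\frac{\eta m\,n^{-1/50}}{16}
\]
of the $\eta m$ pairs $(u,r)$. By averaging, there is a nonadjacent pair for which the executions on $H$ and on $H+ur$ coincide with probability at least $n^{-1/50}/16$. Both networks have contention at most $\Delta$. The receiver $r$ must output $m_u$ in $H+ur$ and must not output it in $H$. So the algorithm fails on one of the two networks with the stated probability. \qed
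\end{proof}

\section{Separation from the Dual Graph Model}

In the dual graph model~\cite{KLNOR10}, the network also has unreliable links. In each round an adversary sees who transmits and chooses which of these links are present. Delivery is required only between reliable neighbors. The contention $\Delta'$ counts senders adjacent through links of either kind.

Here the lower bound of~\cite{GHLN12} is unaffected by relaying. The construction below is theirs, and we only observe that it applies to arbitrary packets.

\begin{proposition}[after \cite{GHLN12}]\label{prop:dual}
For $20\ln n\le\Delta'\le n^{1/12}$, there is a dual graph network with at most $n$ nodes and contention at most $\Delta'$ in which delivery takes $\Omega(\Delta'\log n)$ rounds. This holds with known topology and unrestricted packets, in the model without collision detection.
\end{proposition}

\begin{proof}
Let $n'=\lfloor n/\Delta'\rfloor$. By~\cite{GHLN12}, there is a bipartite network $H$ on $n'$ nodes, with receiver degrees at most $\Delta'$, that has the following property. Any schedule in which, for every edge $ur$, the sender $u$ is at some point the only transmitter in $N_H(r)$ has length at least $\Delta'\ln n'/100$.

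Replace each receiver $r$ by one proxy for each edge $ur$. Join this proxy reliably to $u$ and unreliably to the rest of $N_H(r)$. The adversary activates the proxy's unreliable links exactly when two or more nodes of $N_H(r)$ transmit. The proxy then receives a packet only in rounds where $u$ is the only transmitter in $N_H(r)$. A proxy that receives nothing cannot learn $m_u$. So any execution that achieves delivery yields a schedule of the kind above. \qed
\end{proof}

Corollary~\ref{cor:ongoing} and Proposition~\ref{prop:dual} separate the two models. For contention between a sufficiently large power of $\log n$ and $n^{1/12}$, and with neighbors known, the optimal acknowledgment bound is $\Theta(\Delta)$ with reliable links and $\Theta(\Delta'\log n)$ with unreliable ones.

\begin{thebibliography}{99}

\bibitem{ABLP92} N. Alon, A. Bar-Noy, N. Linial, D. Peleg. Single round simulation on radio networks. \emph{J. Algorithms} 13, 1992.

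\bibitem{AGHK14} N. Alon, M. Ghaffari, B. Haeupler, M. Khabbazian. Broadcast throughput in radio networks: routing vs.\ network coding. \emph{SODA}, 2014. arXiv:1205.7014.

\bibitem{AS} N. Alon, J. Spencer. \emph{The Probabilistic Method}. Wiley, 2000.

\bibitem{ADDJS93} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{BGI92} R. Bar-Yehuda, O. Goldreich, A. Itai. On the time-complexity of broadcast in multi-hop radio networks: an exponential gap between determinism and randomization. \emph{J. Comput. Syst. Sci.} 45, 1992.

\bibitem{BE10} L. Barenboim, M. Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing} 22, 2010.

\bibitem{BP15} L. Barenboim, D. Peleg. Nearly optimal local broadcasting in the SINR model with feedback. \emph{SIROCCO}, 2015.

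\bibitem{CHKM12} K. Censor-Hillel, B. Haeupler, J. Kelner, P. Maymounkov. Global computation in a poorly connected world: fast rumor spreading with no dependence on conductance. \emph{STOC}, 2012.

\bibitem{CK85} I. Chlamtac, S. Kutten. On broadcasting in radio networks: problem analysis and protocol design. \emph{IEEE Trans. Commun.} 33, 1985.

\bibitem{CMX09} F. Cicalese, F. Manne, Q. Xin. Faster deterministic communication in radio networks. \emph{Algorithmica} 54, 2009.

\bibitem{CD17} A. Czumaj, P. Davies. Exploiting spontaneous transmissions for broadcasting and leader election in radio networks. \emph{PODC}, 2017. arXiv:1703.01859.

\bibitem{DK11} M. Dinitz, R. Krauthgamer. Fault-tolerant spanners: better and simpler. \emph{PODC}, 2011.

\bibitem{GPX07} L. G\k{a}sieniec, D. Peleg, Q. Xin. Faster communication in known topology radio networks. \emph{Distributed Computing} 19, 2007.

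\bibitem{GHLN12} M. Ghaffari, B. Haeupler, N. Lynch, C. Newport. Bounds on contention management in radio networks. \emph{DISC}, 2012. arXiv:1206.0154.

\bibitem{H15} B. Haeupler. Simple, fast and deterministic gossip and rumor spreading. \emph{J. ACM} 62, 2015.

\bibitem{HW16} B. Haeupler, D. Wajc. A faster distributed radio broadcast primitive. \emph{PODC}, 2016.

\bibitem{HM12} M. Halld\'orsson, P. Mitra. Towards tight bounds for local broadcasting. \emph{FOMC}, 2012.

\bibitem{KKT95} D. Karger, P. Klein, R. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42, 1995.

\bibitem{KT00} J. Katz, L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. \emph{STOC}, 2000.

\bibitem{KLN11} F. Kuhn, N. Lynch, C. Newport. The abstract MAC layer. \emph{Distributed Computing} 24, 2011.

\bibitem{KLNOR10} F. Kuhn, N. Lynch, C. Newport, R. Oshman, A. Richa. Broadcasting in unreliable radio networks. \emph{PODC}, 2010.

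\bibitem{MPVX15} G. Miller, R. Peng, A. Vladu, S. C. Xu. Improved parallel algorithms for spanners and hopsets. \emph{SPAA}, 2015.

\bibitem{MPX13} G. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.

\end{thebibliography}

\end{document}
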